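# How large must the test graphs be in Lovász's rank theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that the $k$-th connection matrix of a twin-free weighted graph has rank equal to the number of automorphism orbits on $k$-tuples. We determine how much of this infinite matrix is needed. For every target with $q$ vertices, we find the necessary number of unlabelled nodes up to an additive $O(q^{3/2})$. The worst case is $\binom q2+O(q^{3/2})$, and it is $\Theta(q^{3/2})$ for unit vertex weights. Separating the orbits is cheaper: $O(q^{3/2})$ nodes always suffice. Consequently, $q$-step graphons are forced by graphs with $O(q^{3/2})$ nodes, improving the bound $4q^2-q$ of Grzesik, Král' and Pikhurko. No linear bound holds: $\Omega(q\log^2q/\log\log q)$ nodes can be necessary.

## 1. Introduction

A *weighted graph* $H=(V,\alpha,\beta)$ over a field $\mathbb F$ has a finite nonempty vertex set $V$, vertex weights $\alpha:V\to\mathbb F\setminus\{0\}$ and edge weights $\beta:V^2\to\mathbb F$. It is *twin-free* if no two vertices have both the same row and the same column of $\beta$. Write $\Gamma$ for the group of permutations preserving $\beta$, and $\operatorname{Aut}H$ for the subgroup that also preserves $\alpha$. Let $\operatorname{orb}_k(H)$ be the number of orbits of $\operatorname{Aut}H$ on $V^k$.

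A *$k$-labelled test graph* is a simple graph with $k$ distinct, pairwise nonadjacent nodes labelled $1,\dots,k$. In the undirected setting, $\beta$ is symmetric. In the directed setting, $\beta$ is arbitrary and the edges of test graphs are oriented. Our results on weighted graphs hold in both settings. For $\varphi\in V^k$, put
$$
\hom_\varphi(F,H)=\sum_{\substack{\xi:V(F)\to V\\ \xi\text{ extends }\varphi}}\ \prod_{x\text{ unlabelled}}\alpha(\xi x)\prod_{xy\in E(F)}\beta(\xi x,\xi y).
$$
The *connection matrix* $M(k,H)$ is indexed by $k$-labelled test graphs. Its entries are the weighted homomorphism numbers of the glued graphs:
$$
\hom(F_1F_2,H)=\sum_{\varphi\in V^k}\Big(\prod_i\alpha(\varphi_i)\Big)\hom_\varphi(F_1,H)\hom_\varphi(F_2,H). \tag{1}
$$
Let $M_n(k,H)$ be the finite submatrix indexed by test graphs with at most $n$ unlabelled nodes.

### Previous results

Lovász [10] proved that $\operatorname{rk}M(k,H)=\operatorname{orb}_k(H)$ for twin-free $H$ with positive vertex weights and real edge weights, allowing multigraphs as test graphs. He also proved that the numbers $\hom_\varphi(F,H)$ determine the orbit of $\varphi$, and that homomorphism numbers determine $H$.

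Cai and Govorov [4] extended these results to simple test graphs, directed targets and arbitrary weights in characteristic zero. Their proof is constructive, but does not determine the necessary size of the test graphs. They also gave counterexamples in positive characteristic. For unweighted graphs, a modular isomorphism theorem is due to Faben and Jerrum [6].

The size of test graphs has been studied for forcing. A *kernel* is a bounded symmetric measurable function $[0,1]^2\to\mathbb R$, and a *graphon* is a kernel with values in $[0,1]$. A kernel $W$ is *forced* by a set of graphs if every kernel with the same homomorphism densities on that set has the same densities as $W$ on all simple graphs. For graphons with $q\ge2$ steps, the successive bounds on the number of nodes are:

- $(10q)^q+q$, by Lovász and Sós [12];
- $4(2q+3)^8$, by Lovász [11, Theorem 5.33];
- $4q^2-q$, by Grzesik, Král' and Pikhurko [8].

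The last is the best general bound I know of. When the steps have distinct degrees, $2q+1$ nodes suffice [8].

### New results

All implied constants are absolute. Define
$$
n(H)=\min\{n:\operatorname{rk}M_n(k,H)=\operatorname{orb}_k(H)\text{ for every }k\}.
$$
Let $\iota(H)$ be the least degree of a polynomial on $\mathbb F^V$ that is nonzero at $\alpha$ and vanishes at all other points of $\{\alpha\circ g:g\in\Gamma\}$.

**Theorem 1 (sharp rank theorem).** Let $H$ be twin-free with $q$ vertices, over a field in which $|\operatorname{Aut}H|\ne0$. Then
$$
\iota(H)\le n(H)\le\iota(H)+O(q^{3/2}),\qquad \iota(H)\le\binom q2 .
$$
Over any field of characteristic zero:

1. the maximum of $n(H)$ over such $H$ is $\binom q2+O(q^{3/2})$;
2. the maximum over such $H$ with unit vertex weights is $\Theta(q^{3/2})$.

If instead $|\operatorname{Aut}H|=0$ in $\mathbb F$, then $\operatorname{rk}M(q,H)<\operatorname{orb}_q(H)$.

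**Theorem 2 (separation).** There is an absolute constant $\kappa$ with the following property. Let $H,H'$ be twin-free, with at most $q$ vertices each, over a field of characteristic zero. Let $\varphi,\psi$ be $k$-tuples of their respective vertices, where $k\ge0$. Suppose that
$$\hom_\varphi(F,H)=\hom_\psi(F,H')$$
for all test graphs with at most $\kappa q^{3/2}$ unlabelled nodes. Then some isomorphism $H\to H'$ maps $\varphi$ to $\psi$.

**Theorem 3 (forcing).** Every kernel with at most $q$ steps is forced by the simple graphs with $O(q^{3/2})$ nodes. Conversely, there is $c>0$ such that, for all large $q$, two graphons with at most $q$ steps have equal densities on all graphs with at most $cq\log^2q/\log\log q$ nodes, but not on all simple graphs.

The gap in Theorem 3 remains open. The upper bounds in Theorems 2 and 3 use published results that rest on the classification of finite simple groups. Theorem 1 and the lower bounds are elementary.

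## 2. Pinning nodes with one small frame

As in [4, 8], we make auxiliary nodes represent repeated copies of $V$. The new point is that $O(q^{3/2})$ auxiliary nodes suffice to pin any number of further nodes. Extending the field changes none of our assertions, so assume from now on that $\mathbb F$ is infinite.

**Proposition 4.** Let $H$ be twin-free with $q$ vertices, and let $H'$ have at most $q$ vertices. There is a $\Gamma$-invariant monomial $\omega$ on $\mathbb F^V$ with the following property. For every $\varphi\in V^k$ and every polynomial $P$ on $\mathbb F^V$, there is a linear combination $Q$ of test graphs, each with at most $\deg P+O(q^{3/2})$ unlabelled nodes, such that
$$
\hom_\psi(Q,K)=\sum_{\sigma:\ \sigma\varphi=\psi}\omega(\alpha_K\circ\sigma)\,P(\alpha_K\circ\sigma) \tag{2}
$$
for $K\in\{H,H'\}$ and all $\psi\in V(K)^k$. Here $\sigma$ ranges over the bijections $V\to V(K)$ that preserve edge weights.

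In the undirected setting put $\gamma=\beta$. In the directed setting put $\gamma(u,v)=\beta(u,v)+\theta\beta(v,u)$, choosing $\theta$ so that this value determines the pair $(\beta(u,v),\beta(v,u))$ among those occurring in $H$ and $H'$. In both settings, preserving $\gamma$ is equivalent to preserving $\beta$, the rows of $\gamma$ in $H$ are distinct, and
$$
\gamma(u,w)=\gamma(u',w')\iff\gamma(w,u)=\gamma(w',u'). \tag{3}
$$

For $w\in V$ let $b_w=\gamma(\cdot,w)\in\mathbb F^V$. For a list $Y=(y_1,\dots,y_r)$ of vertices, possibly with repetitions, put
$$
L(Y)=\operatorname{span}\Big\{\prod_{j\in J}b_{y_j}:J\subseteq[r]\Big\}.
$$
Call $Y$ *balanced* if its multiplicities are constant on $\Gamma$-orbits. Let $jV$ denote the list containing each vertex $j$ times, and put $h=\lceil\sqrt q\rceil$.

**Lemma 5.** There are balanced lists $Y,Z$, each of length at most $2q$, such that
$$
L(Y)=L(2hV,Z)=\mathbb F^V,\qquad \mathbf 1_w\in L(2hV)\ \text{ for every }w\text{ in }Z.
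$$

*Proof.* Call $w$ *saturated* for a list $Y$ if $b_wL(Y)\subseteq L(Y)$. We have $L(Y,w)=L(Y)+b_wL(Y)$. Hence saturation persists when the list is extended, and appending an unsaturated vertex increases the dimension.

For $S\subseteq V$, partition $V$ into *$S$-classes* by putting two vertices together if their rows agree on $S$. The unital algebra $A_S$ generated by the $b_w$ with $w\in S$ consists of the functions constant on $S$-classes.

Suppose $S$ is $\Gamma$-invariant. Start with the empty list, and in each round append all vertices of $S$ that are unsaturated at the start of the round. Every round increases the dimension, so the process ends with a list $Y_S$. This list is balanced, and $L(Y_S)=A_S$. Every occurrence of a vertex other than its last increased the dimension, so $|Y_S|\le2q$. Take $Y=Y_V$.

Let $E$ be the $\Gamma$-invariant set of vertices unsaturated for $hV$. As that list is built, each of the $h$ occurrences of a vertex of $E$ increases the dimension. So $h|E|\le q-1$, and $|E|<h$. Also $A_{V\setminus E}\subseteq L(hV)$.

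We use the following observation twice. If $A_S\subseteq L(Y')$ and the $S$-class of $v$ has at most $h$ elements, then $\mathbf 1_v\in L(Y',hV)$. Indeed, multiply the indicator of the class by one factor $b_w-\gamma(u,w)$ for each other member $u$, where $\gamma(u,w)\ne\gamma(v,w)$.

Let $E_1$ be the set of vertices whose $(V\setminus E)$-class lies inside $E$, and take $Z=Y_{E_1}$. The observation gives $\mathbf 1_w\in L(2hV)$ for $w\in E_1$.

Now put $S=(V\setminus E)\cup E_1$, so that $A_S\subseteq L(hV,Z)$. Suppose $u,u'\notin E$ lie in the same $S$-class. For $w\in E\setminus E_1$, choose $w'\notin E$ in the $(V\setminus E)$-class of $w$. By (3),
$$\gamma(u,w)=\gamma(u,w')=\gamma(u',w')=\gamma(u',w).$$
Thus $u,u'$ have equal rows, and $u=u'$. Every $S$-class therefore has at most $|E|+1\le h$ elements. The observation gives $L(2hV,Z)=\mathbb F^V$. ∎

*Proof of Proposition 4.* Consider polynomials in symbols $\gamma(x,y)$, where $x,y$ are distinct nodes. We evaluate them at maps $\xi$ from the nodes to $V(K)$. Call such a polynomial *simple* if each monomial uses each unordered pair at most once. A simple polynomial expands as a linear combination of simple graphs, oriented in the directed setting. A product of simple polynomials that use disjoint sets of pairs is simple.

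Put $I_0=V$, and choose subsets $I_1,\dots,I_\ell$ separating the points of $V$, where $\ell=\lceil\log_2q\rceil$. The *frame* consists of the following nodes $x$, each with an intended image $\rho(x)\in V$:

- nodes $x_{a,v}$ for $a\in[6h]$ and $v\in V$, with $\rho(x_{a,v})=v$, divided into three banks $X_1,X_2,X_3$ of $2h$ copies of $V$ each;
- a copy of the list $Z$;
- a copy $Y_{ij}$ of the list $Y$ for each $i\in\{1,3\}$ and $0\le j\le\ell$.

There are at most $6hq+2q+4q(\ell+1)=O(q^{3/2})$ nodes. We multiply three kinds of factors, all nonzero at $\rho$.

*Step 1: making the copies of $V$ agree.* Since $L(Y)=\mathbb F^V$, there are polynomials $p_u(x;Y_{ij})$, multilinear in the symbols $\gamma(x,y)$ with $y\in Y_{ij}$, that equal $\mathbf 1_u(\xi x)$ when $Y_{ij}$ has its intended image in $H$.

For each $(i,j)$, order the $4h$ copies of $V$ outside $X_i$ cyclically, writing $a^+$ for the successor of $a$. For each such $a$, include the factor
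$$
\det\big(p_u(x'_v;Y_{ij})\big)_{v,u\in V},\qquad
x'_v=\begin{cases}x_{a,v}&v\in I_j,\\ x_{a^+,v}&v\notin I_j.\end{cases}
$$
It equals $1$ at $\rho$, and it vanishes whenever two of the nodes $x'_v$ have the same image. For fixed $(i,j)$, each node indexes at most one row of one determinant. So the product of these factors is simple.

Suppose the product is nonzero at $\xi$, and put $\sigma_a(v)=\xi(x_{a,v})$. The factors with $j=0$ show that every $\sigma_a$ is a bijection onto $V(K)$. The others give $\sigma_a(I_j)=\sigma_{a^+}(I_j)$ for all $j$, so $\sigma_a=\sigma_{a^+}$. Both cyclic orders include the bank $X_2$. Hence all $\sigma_a$ equal one bijection $\sigma$.

*Step 2: making $\sigma$ preserve edge weights.* Put $z_{uv}=\gamma_K(\sigma u,\sigma v)$. Each row of $z$ has one of at most $2q$ possible multisets of entries. Choose $\theta'$ so that $\prod_v(\theta'-z_{uv})$ distinguishes these multisets. For each $u$, a polynomial of degree less than $2q$ in this product is nonzero exactly when row $u$ has its intended multiset. Given that multiset, a polynomial of degree less than $q$ in $z_{uv}$ is nonzero exactly when $z_{uv}=\gamma_H(u,v)$.

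The product of all these polynomials is nonzero exactly when $\sigma$ preserves edge weights. It has degree less than $3q$ in each variable. In each monomial, replace the occurrences of $z_{uv}$ by symbols $\gamma(x_{a,u},x_{b,v})$, using distinct pairs of nodes throughout. This is possible because there are $36h^2\ge6q$ pairs when $u\ne v$, and $\binom{6h}2\ge3q$ when $u=v$. Include the resulting simple polynomial.

*Step 3: pinning the other nodes.* Suppose some nodes are known to be mapped by $\sigma\rho$, and their intended images form a list $Y'$ with $\mathbf 1_v\in L(Y')$. Then a simple polynomial in the pairs joining another node $x$ to them is the indicator of $\xi x=\sigma v$. We say that this factor *pins $x$ to $v$*.

Using Lemma 5, pin the nodes of $Z$ to their intended images through $X_1$. Then pin the nodes of $Y_{ij}$ through $X_i\cup Z$. None of these pairs has been used before.

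After normalization, the product of all factors is a simple polynomial. It equals $1$ if $\xi=\sigma\rho$ for an edge-weight-preserving bijection $\sigma$, and $0$ otherwise. Put $\omega(z)=\prod_xz_{\rho(x)}$, where $x$ ranges over the frame. This monomial is $\Gamma$-invariant because the lists are balanced.

By linearity, assume $P=z_{v_1}\cdots z_{v_d}$. Add $d$ unlabelled nodes pinned to $v_1,\dots,v_d$, and $k$ labelled nodes pinned to $\varphi_1,\dots,\varphi_k$, all through $X_1\cup Z$. Summing over the images of the unlabelled nodes gives (2). ∎

## 3. Proof of Theorem 1

Each function $\varphi\mapsto\hom_\varphi(F,H)$ is $\operatorname{Aut}H$-invariant. On invariant functions, the bilinear form in (1) is diagonal in the basis of orbit indicators. The entry for the orbit $O$ of $\varphi$ is $|O|\prod_i\alpha(\varphi_i)$.

If $|\operatorname{Aut}H|=0$ in $\mathbb F$, this entry vanishes for a bijective $q$-tuple. This proves the last assertion. Otherwise the form is nondegenerate. Then $\operatorname{rk}M_n(k,H)=\operatorname{orb}_k(H)$ if and only if the test graphs with at most $n$ unlabelled nodes span all invariant functions.

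**Upper bound.** Apply Proposition 4 with $H'=H$ and a polynomial $P$ attaining $\iota(H)$. The right side of (2) becomes
$$
\omega(\alpha)P(\alpha)\,|\{\sigma\in\operatorname{Aut}H:\sigma\varphi=\psi\}|.
$$
This is a nonzero multiple of the indicator of the orbit of $\varphi$. Hence $n(H)\le\iota(H)+O(q^{3/2})$.

**Lower bound.** Take $V=[q]$ and $k=q$, and regard $g\in\Gamma$ as a $q$-tuple. If $F$ has $n$ unlabelled nodes, the substitution $\xi=g\xi'$ shows that $\hom_g(F,H)=P_F(\alpha\circ g)$, for a polynomial $P_F$ of degree at most $n$ independent of $g$. Spanning the indicator of the orbit of the identity therefore requires $n\ge\iota(H)$.

**The bound on $\iota$.** Let $a_1,\dots,a_t$ be the distinct vertex weights, and write $\alpha(v)=a_{i(v)}$. Put
$$P(z)=\prod_v\prod_{j<i(v)}(z_v-a_j).$$
If $P$ is nonzero at a rearrangement of $\alpha$, then the index at each $v$ is at least $i(v)$. The sum of the indices is unchanged, so the rearrangement is $\alpha$ itself. Also $P(\alpha)\neq0$, and
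$$\deg P\le|\{(u,v):i(u)<i(v)\}|\le\binom q2.$$

**Part 1.** Let $\beta$ be the adjacency matrix of $K_q$, and let $\alpha(v)=v$. If $P$ attains $\iota(H)$, then $\sum_{g\in S_q}\operatorname{sgn}(g)P(z\circ g)$ is alternating and nonzero at $\alpha$. It is divisible by the Vandermonde determinant, so $\iota(H)\ge\binom q2$.

**Part 2.** Unit vertex weights give $\iota(H)=0$, and hence the upper bound. For the lower bound take $\beta=\operatorname{diag}(1,\dots,q)$, so that $\operatorname{Aut}H$ is trivial. A spanning family for $k=q$ must contain a graph $F$ with
$$\sum_{\varphi\in S_q}\operatorname{sgn}(\varphi)\hom_\varphi(F,H)\ne0.$$
Its labels lie in different components, since otherwise every term is zero. Suppose the component of label $i$ has $e_i$ edges and $n_i$ unlabelled nodes. The sum is a constant multiple of $\det(j^{e_i})_{i,j}$, so the $e_i$ are distinct. Since $e_i\le\binom{n_i+1}2\le n_i^2$,
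$$
\sum_in_i\ge\sum_{e=0}^{q-1}\sqrt e\ge\tfrac23(q-1)^{3/2}.\qquad∎
$$

## 4. Separating invariants of 2-closed groups

In this section $\operatorname{char}\mathbb F=0$. A group $G\le\operatorname{Sym}(V)$ is *2-closed* if it contains every permutation that preserves each $G$-orbit on $V^2$. The automorphism group of a vertex- and edge-coloured digraph is 2-closed. So is the stabilizer of a vertex colouring in a 2-closed group.

Write $a\equiv_{G,d}a'$ if
$$\sum_{g\in G}P(a\circ g)=\sum_{g\in G}P(a'\circ g)$$
for every polynomial $P$ of degree at most $d$.

**Theorem 6.** There is an absolute constant $\kappa_0$ with the following property. Let $G$ be 2-closed on a $q$-element set $V$, let $U\subseteq V$ be $G$-invariant, and let $a,a'\in\mathbb F^U$. If $a\equiv_{G,d}a'$ for $d=\kappa_0|U|\sqrt q$, then $a$ and $a'$ lie in the same $G$-orbit.

For arbitrary permutation groups, Göbel [7] proved the degree bound $\max\{q,\binom q2\}$. The alternating group needs degree $\binom q2$ even for separation, so 2-closedness cannot be dropped.

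Call a group of degree $m$ a *giant* if it contains $A_m$. We use four published facts.

- **(G1)** A primitive group of degree $m$ that is not a giant has order less than $50m^{\sqrt m}$ (Maróti [13]).
- **(G2)** Let $m\ge10$ and $K\le S_m$, with $[A_m:K\cap A_m]<\binom m2$. Then either $K$ is a giant, or it fixes a point and is a giant on the other points ([5, Theorem 5.2A]).
- **(G3)** Let a permutation group $K$ of degree $q$ also act as a giant on a set $\Delta$, where $|\Delta|>\max\{8,2+\log_2q\}$. Call a point $x$ of the original domain *unaffected* if $K_x$ acts as a giant on $\Delta$. Then the pointwise stabilizer of all unaffected points acts as a giant on $\Delta$ (Babai's Unaffected Stabilizer Theorem [2]).
- **(G4)** Every strict chain of subgroups of $S_n$ has length at most $2n$ (Babai [1]).

### 4.1 The induction

Let $X$ be the union of the orbits of $a$ and $a'$. We may interchange $a$ and $a'$, or replace either by a $G$-translate.

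**Conditioning.** Let $\pi$ be a $G$-equivariant map from $X$ to a $G$-set. Suppose that, on $X$, the indicator of $\pi(z)=\pi(a)$ equals a polynomial $R$ of degree $e\le d$. Applying the hypothesis to $R$ shows that some translate of $a'$ has the same $\pi$-value as $a$. If $\pi(a')=\pi(a)$, applying it to the products $RP$ gives
$$a\equiv_{G_0,\,d-e}a',\qquad G_0=\operatorname{Stab}_G(\pi(a)). \tag{4}$$

We build indicators by *fixing* polynomials one after another. If a polynomial of degree $e$ takes at most $t$ values on the current subset of $X$, Lagrange interpolation selects any one of these values at a *cost* of at most $e(t-1)$ in degree.

We induct on $|U|$, the empty case being trivial. It suffices to find a nonempty invariant set $S\subseteq U$ and to arrange that
$$
a|_S=a'|_S,\qquad a|_{U\setminus S}\equiv_{G_*,\,d-e}a'|_{U\setminus S},\qquad e=O(|S|\sqrt q), \tag{5}
$$
where $G_*$ is the stabilizer of $a|_S$. Indeed, $G_*$ is 2-closed, and the induction hypothesis applies once $\kappa_0$ exceeds the absolute constants below.

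Take an orbit $O\subseteq U$, and put $n=|O|$. If $n\le\sqrt q$, fix all coordinates in $O$, at total cost at most $2n^2$. Conditioning gives (5) with $S=O$.

Otherwise, take a maximal chain of $G$-invariant partitions of $O$. It has consecutive members $\mathcal B,\mathcal C$ with block sizes $s\le\sqrt q<sm$. Thus
$$r:=|\mathcal C|=n/(sm)<\sqrt q.$$
By maximality, the stabilizer of a block $C\in\mathcal C$ induces a primitive group $\Pi$ on the $m\ge2$ blocks of $\mathcal B$ inside $C$.

### 4.2 First case: $m\le12\sqrt q$, or $\Pi$ is not a giant

Here $|\Pi|\le m^{12\sqrt q}$, either trivially or by (G1). For $B\in\mathcal B$ and $C\in\mathcal C$, put
$$
\lambda_B(z)=\prod_{v\in B}(\theta-z_v),\qquad \mu_C(z)=\prod_{B\subseteq C}(\theta'-\lambda_B(z)).
$$
Choose $\theta,\theta'$ so that, among the finitely many possibilities on $X$, each product determines the multiset of its factors.

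First fix every $\mu_C$. Each has degree $sm$ and takes at most $2r$ values, so the total cost is at most $2rn$.

Now each $\lambda_B$ takes at most $m$ values, and the vector $(\lambda_B)_B$ takes at most $M=2\,r!\,|\Pi|^r$ values. While some coordinate of this vector takes $t\ge2$ values, fix it to its least frequent value among the remaining vectors. This divides the number of vectors by at least $t$, and costs
$$s(t-1)\le s(m-1)\log_mt.$$
The total cost is at most $sm\log_mM=O(smr\sqrt q)=O(n\sqrt q)$.

Finally, each coordinate $z_v$ with $v\in O$ now takes at most $s$ values. Fix them all, at cost at most $ns$.

We have obtained the indicator of one value of $z|_O$, in degree $O(n\sqrt q)$. After interchanging and translating, this value is $a|_O$. Conditioning gives (5) with $S=O$.

### 4.3 Second case: $\Pi$ is a giant and $m>12\sqrt q$

We show that $G$ contains a normal subgroup that freely permutes certain small sets. It will then be enough to locate the sets of $O(\sqrt q)$ types.

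**Cells.** Let $G_1$ be the kernel of the action on $\mathcal C$. On the $\mathcal B$-blocks in any $C$, it induces a normal subgroup of $\Pi$ of index at most $r!<m!/2$. This subgroup is nontrivial, and hence a giant.

Let $\mathcal M$ be the set of stabilizers in $G_1$ of the blocks of $\mathcal B$. The group $G$ permutes $\mathcal M$ transitively by conjugation. The $G_1$-orbits on $\mathcal M$ have size $m$, and $G_1$ acts as a giant on each. The stabilizer in $G_1$ of $L\in\mathcal M$ is $L$ itself. Define the *cell*
$$D_L=\{x\in V:(G_1)_x\le L\}.$$
It contains a block of $\mathcal B$.

If $L\ne L'$, then $L$ does not fix $L'$. By (G2), the $L$-orbit of $L'$ has size at least $m-1$. Hence $[G_1:L\cap L']\ge m(m-1)>q$, and $D_L\cap D_{L'}=\emptyset$.

Thus the cells are disjoint, and $G$ permutes them transitively. Call their $G_1$-orbits *families*. Each family has $m$ cells, so each cell has at most $q/m$ points. Let $\Omega$ be the union of all cells. We claim:

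> **(T)** For all $y,y'\in V$, the group $(G_1)_{y,y'}$ is transitive on the cells of any given family that contain neither $y$ nor $y'$.

The group $(G_1)_y$ has index at most $q<\binom m2$, and it stabilizes a cell only if that cell contains $y$. By (G2), it acts as a giant on the cells of the family not containing $y$. The same holds for $y'$. Let $K\le G_1$ be the subgroup stabilizing each cell of the family that contains $y$ or $y'$. It acts as a giant on the remaining cells, of which there are at least $m-2$. Both $y$ and $y'$ are unaffected for this action, so (G3) proves (T).

**Free maps.** Let $c(x,y)$ denote the $G$-orbit of $(x,y)$. For $x,x'$ in cells of the same family, write $x\sim x'$ if $c(x,y)=c(x',y)$ for every $y$ outside the cells of $x$ and $x'$.

This is an equivalence relation. To check transitivity, let $x\sim x'\sim x''$, and let $y$ lie outside the cells of $x$ and $x''$. By (T), an element fixing $x$ and $x''$ takes $y$ to a point outside all three cells. Hence $c(x,y)=c(x'',y)$.

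Call a bijection $f$ between cells of one family *free* if it preserves $c$ on pairs in its domain and satisfies $fx\sim x$ for all $x$. Compositions and inverses of free maps are free. We claim:

> **(F)** If $g\in G$ fixes a cell $R$ pointwise, then its restriction to every cell $D$ in the family of $R$ is free.

We may assume $D\ne R$. Let $x\in D$ and $y\notin D\cup gD$. If $y\in R$, then clearly $c(gx,y)=c(x,y)$. Otherwise neither $y$ nor $g^{-1}y$ lies in $D\cup R$. By (T), some $g'$ fixes both and maps $D$ to $R$. Since $g$ fixes $g'x$,
$$
c(gx,y)=c(x,g^{-1}y)=c(g'x,g^{-1}y)=c(g'x,y)=c(x,y).
$$
This proves (F).

In $G_1$, the pointwise stabilizer of $R$ is normal in its setwise stabilizer, with index at most $|R|!<(m-1)!/2$. It therefore acts as a giant on the other cells of the family. By (F), there is a free map between any two cells of a family.

**A normal subgroup.** Let $N$ be the group of all permutations of $V$ that fix $V\setminus\Omega$ pointwise, permute the cells within each family, and are free on each cell.

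Every $f\in N$ preserves $c$. This follows from the definitions unless the two points $x,y$ lie in different cells. In that case, choose $x''\sim x$ in a cell containing none of $x,y,fx,fy$. Then
$$c(x,y)=c(x'',y)=c(x'',fy)=c(fx,fy).$$
Since $G$ is 2-closed, $N\le G$. The definition of $N$ is $G$-invariant, so $N$ is normal.

Write $G_{(A)}$ for the pointwise stabilizer of a set $A$. Let $T$ be the union of one cell from each family, so $|T|\le q/m$. Every coset of $N$ contains an element stabilizing $T$ setwise. By (F), $G_{(T)}\le NG_{(\Omega)}$. Thus $G/NG_{(\Omega)}$ is a quotient of a subgroup of $\operatorname{Sym}(T)$. By (G4),
$$
\text{every strict subgroup chain between }NG_{(\Omega)}\text{ and }G\text{ has length at most }\sqrt q. \tag{6}
$$

**Types.** Put $S=\Omega\cap U$. Every cell meets $U$ in the same number $s'$ of points, where $1\le s'\le\sqrt q$. Define the *type* of a cell $D$ under $z\in X$ to be
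$$\lambda_D(z)=\prod_{v\in D\cap U}(\theta-z_v),$$
with $\theta$ chosen so that the type determines the multiset of entries. The coefficients of $\prod_D(t-\lambda_D(z))$ are invariants of degree at most $|S|$. Hence all $z\in X$ have the same multiset of types.

For a set $\Lambda$ of these types, obtain $z^\Lambda$ from $z|_S$ by replacing with a blank every entry in a cell whose type is not in $\Lambda$. Write $z^\lambda$ for $z^{\{\lambda\}}$. The map $z\mapsto z^\Lambda$ is equivariant.

On $X$, the indicator of $z^\Lambda=a^\Lambda$ is a polynomial of degree at most
$$(|\Lambda|+\sqrt q)\,|S|. \tag{7}$$
Indeed, for each $\lambda\in\Lambda$ consider
$$\prod_{D:\ \lambda_D(a)\ne\lambda}(\lambda_D(z)-\lambda).$$
Because the multiset of types is constant, this is a nonzero constant times the indicator that $z$ and $a$ have type $\lambda$ on the same cells. Its degree is at most $|S|$. Each coordinate in those cells then takes at most $s'$ values, and we fix them all. This proves (7).

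We also have a gluing property:

> **(P)** If $z,z'\in X$, and $z^\lambda,z'^\lambda$ lie in the same $N$-orbit for every type $\lambda$, then so do $z|_S$ and $z'|_S$.

To see this, write $z'^\lambda=z^\lambda\circ f_\lambda$ with $f_\lambda\in N$. Use $f_\lambda$ on the cells that have type $\lambda$ under $z'$. These restrictions together define the required element of $N$.

**Conclusion.** Let $G_\lambda$ be the stabilizer in $G$ of the $N$-orbit of $a^\lambda$. It contains $NG_{(\Omega)}$. By (6), there is a set $\Lambda$ of at most $\sqrt q$ types such that
$$\bigcap_{\lambda\in\Lambda}G_\lambda=\bigcap_{\text{all }\lambda}G_\lambda.$$
Let $G_0$ be the stabilizer of $a^\Lambda$, and recall that $G_*$ is the stabilizer of $a|_S$. By (P),
$$
G_*\le G_0\le\bigcap_{\text{all }\lambda}G_\lambda\le G_*N. \tag{8}
$$

By (7) and conditioning, we may assume $a'^\Lambda=a^\Lambda$. For any type $\lambda$, conditioning also gives $g\in G$ with
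$$(a'\circ g)^{\Lambda\cup\{\lambda\}}=a^{\Lambda\cup\{\lambda\}}.$$
Each of these applications uses the original hypothesis in degree at most $3|S|\sqrt q$. The element $g$ fixes $a^\Lambda$, so $g\in G_\lambda$ by (8). Hence $a'^\lambda=a^\lambda\circ g^{-1}$ lies in the $N$-orbit of $a^\lambda$. By (P), we may translate $a'$ so that $a'|_S=a|_S$.

Now (4) and (7) give $a\equiv_{G_0,d-e}a'$ with $e\le2|S|\sqrt q$. The group $N$ fixes $U\setminus S$ pointwise, so (8) shows that $G_0$ and $G_*$ induce the same group there. This proves (5), and with it Theorem 6. ∎

### 4.4 Proof of Theorem 2

By symmetry, assume $|V(H')|\le|V(H)|$. Let $G$ be the stabilizer of the tuple $\varphi$ in $\Gamma$. It is 2-closed.

Apply Proposition 4 with $P=1$. Then
$$\hom_\psi(Q,H')=\hom_\varphi(Q,H)=|G|\,\omega(\alpha)\ne0.$$
So some bijection preserving edge weights maps $\varphi$ to $\psi$. Use it to identify $H'$ with $(V,\alpha',\beta)$ and $\psi$ with $\varphi$. The same equation now gives $\omega(\alpha')=\omega(\alpha)$.

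If $\kappa$ is large enough, we may apply (2) to every $P$ of degree at most $\kappa_0q^{3/2}$. Cancelling $\omega$ gives $\alpha\equiv_{G,\kappa_0q^{3/2}}\alpha'$. By Theorem 6, $\alpha=\alpha'\circ g$ for some $g\in G$. This $g$ is the required isomorphism. ∎

## 5. The upper bound in Theorem 3

The following lemma replaces the quadratic-size test used in [8] by one of linear size.

**Lemma 7.** Let $W$ be a kernel with at most $q$ steps. If a kernel $U$ has the same densities as $W$ on all simple graphs with at most $4q+2$ nodes, then $U$ has at most $q$ steps, up to a null set.

*Proof.* Suppose not. For $y\in[0,1]^j$, let $L(y)\subseteq L^\infty[0,1]$ be the span of the functions $\prod_{i\in J}U(\cdot,y_i)$ with $J\subseteq[j]$.

If $\dim L(y)\le q$, then appending $y'$ increases the dimension for a set of $y'$ of positive measure. Otherwise $L(y)$ would contain the unital algebra generated by almost all the functions $U(\cdot,y')$. That algebra has dimension at most $q$, so it is spanned by the indicators of a partition with at most $q$ parts. By symmetry, $U$ would have at most $q$ steps.

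By induction and Fubini's theorem, $\dim L(y)\ge q+1$ on a subset of $[0,1]^q$ of positive measure. Hence there are $J_0,\dots,J_q\subseteq[q]$ for which
$$
\Delta(x,y)=\det\Big(\prod_{j\in J_a}U(x_i,y_j)\Big)_{i,a=0}^q
$$
is not zero almost everywhere. Here we use that $\int\Delta(x,y)^2dx$ is $(q+1)!$ times the Gram determinant of the corresponding functions. It follows that
$$
\int\Delta(x,y)\Delta(x',y)\Delta(x,y')\Delta(x',y')\,dx\,dx'\,dy\,dy'>0,
$$
since the integral is the squared Hilbert–Schmidt norm of $A^*A$, where $A\ne0$ is the operator with kernel $\Delta$.

This integral is a linear combination of densities of simple graphs with $4q+2$ nodes. The same combination vanishes for $W$, because two of $x_0,\dots,x_q$ always lie in the same step. This is a contradiction. ∎

After merging twin steps, $U$ and $W$ are therefore twin-free weighted graphs with at most $q$ vertices, whose vertex weights are the measures of the steps. Theorem 2 with $k=0$ gives the upper bound in Theorem 3.

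## 6. The lower bound in Theorem 3

We construct edge weights whose automorphisms are the even automorphisms of a tree. We then choose vertex weights that hide this parity from all polynomials of low degree. The parity gadgets are in the spirit of Cai, Fürer and Immerman [3]; compare also the exponential-size graphs for alternating groups in [9].

Fix $m\ge2$ and $h,s\ge1$. Consider the rooted tree in which each vertex $u$ of depth less than $h$ has ordered children $u1,\dots,um$, and each vertex of depth $h$ has $s$ leaf children. Call the vertices of depth less than $h$ *upper*. There are $n=sm^h$ leaves.

For an automorphism $g$ of the rooted tree and an upper vertex $u$, let $g_u\in S_m$ be the permutation such that $g(ui)$ is child number $g_u(i)$ of $gu$. Then
$$\varepsilon(g)=\prod_{u\text{ upper}}\operatorname{sgn}(g_u)$$
is a homomorphism onto $\{\pm1\}$.

**Lemma 8.** There is a symmetric twin-free edge weighting $\beta$ with values in $[0,1]$, on $n+O(m^{h+1}2^m)$ vertices including those of the tree, whose automorphisms preserve the tree and induce exactly $\ker\varepsilon$ on it.

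*Proof.* Colours will be distinct numbers in $[0,1]$. Give the tree edges one colour.

For every upper $u$, every $I\subseteq[m]$ and every $t\in\mathbb Z_2$, add a vertex $p(u,I,t)$. For $u$ of depth $h$, add only $p(u,[m],0)$ and $p(u,[m],1)$. Join $p(u,I,t)$ to $u$ in a second colour. For upper $u$, also join it to the children $ui$ with $i\in I$, in a third colour.

Put $\nu(I,i)=|\{j\in I:j>i\}|$. For every upper $u$, every $I$, every $i\in[m]\setminus I$ and all $t,t'\in\mathbb Z_2$, add a *connector*. Join it, in three further colours respectively, to
$$
p(u,I,t),\qquad p(ui,[m],t'),\qquad p\big(u,I\cup\{i\},\,t+t'+\nu(I,i)\big).
$$
All other pairs of distinct vertices receive a seventh colour.

Mark $p(u,\emptyset,0)$ for upper $u$, mark $p(u,[m],0)$ for $u$ of depth $h$, and mark $p(\mathrm{root},[m],0)$. Use new colours on the loops to record the kind of each vertex, its depth if it belongs to the tree, and whether it is marked. Loop colours occur nowhere else, so $\beta$ is twin-free.

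An automorphism of $\beta$ restricts to a tree automorphism $g$. It must send $p(u,I,t)$ to $p(gu,g_uI,t+f(u,I))$ for some $f(u,I)\in\mathbb Z_2$, where $g_uI$ means $[m]$ at depth $h$. Such a map extends to the connectors if and only if
$$
f(u,I\cup\{i\})=f(u,I)+f(ui,[m])+\nu(I,i)+\nu(g_uI,g_u(i))
$$
always holds. Modulo 2, the last two terms count the $j\in I$ for which $g_u$ inverts the pair $\{i,j\}$.

The first two kinds of marks prescribe zero initial values. With these, the unique solution is
$$
f(u,I)=\operatorname{inv}(g_u|_I)+\sum_{i\in I}f(ui,[m]),
$$
where $\operatorname{inv}$ counts inversions. The last mark is preserved exactly when $f(\mathrm{root},[m])=0$, that is, when $\varepsilon(g)=1$. ∎

Let $T_j$ be the Chebyshev polynomial, defined by $T_j(\cos t)=\cos jt$. For $y\in(-1,1)$, the equation $T_j(x)=y$ has $j$ distinct solutions in $(-1,1)$. Only their last elementary symmetric function depends on $y$, and it does so affinely. Therefore:

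> **(C)** A symmetric polynomial of degree $d$ in these solutions is a polynomial in $y$ of degree at most $d/j$.

Give the root a value $y\in(-1,1)$. If a tree vertex has value $y'$ and has $j$ children, give them the solutions of $T_j(x)=y'$ in increasing order. Let $x_h(y)$ be the vector of leaf values. Its entries are distinct, since siblings have distinct values and the value of a child determines that of its parent.

**Lemma 9.** Put $n_h=sm^h$ and $D_h=hn_h(m-1)/2$. If $\deg P<D_h$, then
$$\Sigma_h(P,y):=\sum_g\varepsilon(g)P(x_h(y)\circ g)=0,$$
where $g$ ranges over all automorphisms of the rooted tree.

*Proof.* We prove a stronger statement by induction on $h\ge0$, taking $\varepsilon=1$ when $h=0$. There is a function $J_h$, independent of $P$, such that
$$\Sigma_h(P,y)=J_h(y)R(y),$$
where the polynomial $R$ is zero or satisfies $n_h\deg R\le\deg P-D_h$.

For $h=0$ this is (C). For $h\ge1$, assume by linearity that $P$ is a monomial. Write $P=P_1\cdots P_m$ according to the subtrees below the root. If the children of the root have values $y_1,\dots,y_m$, then
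$$
\Sigma_h(P,y)=\det\big(\Sigma_{h-1}(P_i,y_j)\big)_{i,j}
=\Big(\prod_jJ_{h-1}(y_j)\Big)\det\big(R_i(y_j)\big)_{i,j}.
$$
The last determinant is the Vandermonde determinant of $y_1,\dots,y_m$ times a symmetric polynomial. If nonzero, that symmetric polynomial has degree at most
$$\frac{\deg P-mD_{h-1}}{n_{h-1}}-\binom m2.$$
Absorb the Vandermonde determinant and the factors $J_{h-1}(y_j)$ into $J_h$, and apply (C). The induction closes because $D_h=mD_{h-1}+n_{h-1}\binom m2$. ∎

For a leaf vector $x$, let $H_x$ have the edge weights of Lemma 8, vertex weight $2+x_v$ at each leaf $v$, and vertex weight $1$ elsewhere. For a graph $F$, the polynomial $P_F(x)=\hom(F,H_x)$ has degree at most $|V(F)|$ and is invariant under $\ker\varepsilon$.

Take $x=x_h(0)$ and a tree automorphism $\tau$ with $\varepsilon(\tau)=-1$. If $|V(F)|<D_h$, Lemma 9 gives
$$
0=\Sigma_h(P_F,0)=|\ker\varepsilon|\,\big(\hom(F,H_x)-\hom(F,H_{x\circ\tau})\big).
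$$
However, $H_x$ and $H_{x\circ\tau}$ are not isomorphic. Their leaf weights are distinct, so an isomorphism would restrict to $\tau^{-1}$ on the tree, contrary to Lemma 8.

Both weighted graphs have positive vertex weights with the same sum. Normalizing gives two step graphons whose densities agree on all graphs with fewer than $D_h$ nodes. By Theorem 2, they disagree on some simple graph.

Finally, for large $q$ choose
$$
m=\Big\lfloor\tfrac14\log_2q\Big\rfloor,\qquad
h=\Big\lfloor\frac{\log q}{2\log m}\Big\rfloor,\qquad
s=\Big\lfloor\frac q{2m^h}\Big\rfloor .
$$
Then $q/4\le n\le q/2$, and there are $O(q^{3/4}\log q)$ other vertices. So the graphons have at most $q$ steps, while
$$
D_h=\frac{hn(m-1)}2=\Omega\!\left(\frac{q\log^2q}{\log\log q}\right).
$$
This completes the proof of Theorem 3. It also shows that the bound in Theorem 2 cannot be made linear. ∎

## References

1. L. Babai, On the length of subgroup chains in the symmetric group, *Comm. Algebra* 14 (1986).
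2. L. Babai, Graph isomorphism in quasipolynomial time, *STOC* 2016; arXiv:1512.03547, Theorem 1.3.1(a).
3. J.-Y. Cai, M. Fürer and N. Immerman, An optimal lower bound on the number of variables for graph identification, *Combinatorica* 12 (1992).
4. J.-Y. Cai and A. Govorov, On a theorem of Lovász that $\hom(\cdot,H)$ determines the isomorphism type of $H$, *ITCS* 2020; arXiv:1909.03693.
5. J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.
6. J. Faben and M. Jerrum, The complexity of parity graph homomorphism: an initial investigation, *Theory Comput.* 11 (2015).
7. M. Göbel, Computing bases for rings of permutation-invariant polynomials, *J. Symbolic Comput.* 19 (1995).
8. A. Grzesik, D. Král' and O. Pikhurko, Forcing generalised quasirandom graphs efficiently, *Combin. Probab. Comput.* 33 (2024), 16–31.
9. M. W. Liebeck, On graphs whose full automorphism group is an alternating group or a finite classical group, *Proc. London Math. Soc.* 47 (1983).
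10. L. Lovász, The rank of connection matrices and the dimension of graph algebras, *European J. Combin.* 27 (2006).
11. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
12. L. Lovász and V. T. Sós, Generalized quasirandom graphs, *J. Combin. Theory Ser. B* 98 (2008), 146–163.
13. A. Maróti, On the orders of primitive groups, *J. Algebra* 258 (2002).
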